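# A short proof of Bethuel's theorem on planar Allen–Cahn systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bethuel proved that bounded-energy solutions of a planar multi-well Allen–Cahn system converge to the wells away from a closed rectifiable set of finite length, and that this set carries a stationary varifold. We give a short, elementary proof of these results. A truncated monotonicity formula for a weighted energy replaces the energy decay estimate and its iteration. Slicing the Airy function of the limiting stress then shows directly that the interface lies, up to a null set, on countably many straight lines. No rectifiability criterion, blow-up argument or theorem about varifolds is used.

## 1. Introduction

### 1.1. The theorem

Let $V:\mathbb R^k\to[0,\infty)$ be smooth, and assume:

- **(H1)** The set of wells $\Sigma=V^{-1}(0)$ is finite and nonempty.
- **(H2)** $\nabla^2V(\sigma)$ is positive definite for every $\sigma\in\Sigma$.
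- **(H3)** There are $\alpha,R>0$ such that $y\cdot\nabla V(y)\ge\alpha|y|^2$ for $|y|\ge R$.

Let $\Omega\subset\mathbb R^2$ be bounded and open. We consider smooth solutions $u:\Omega\to\mathbb R^k$ of
$$\Delta u=\varepsilon^{-2}\nabla V(u).\tag{1}$$
Weak solutions are smooth, as recalled after Lemma 1. We write
$$v=V(u),\qquad e=\frac\varepsilon2|\nabla u|^2+\frac v\varepsilon .$$
The open disc with centre $x$ and radius $r$ is $D_r(x)$, and $d(x)=\operatorname{dist}(x,\partial\Omega)$.

Let $u_n$ solve (1) with $\varepsilon=\varepsilon_n\to0$, and suppose that $\int_\Omega e_n\le M$. After passing to a subsequence, we have weak-$*$ limits of measures on $\Omega$:
$$e_n\,dx\rightharpoonup\nu,\qquad \frac{v_n}{\varepsilon_n}\,dx\rightharpoonup\zeta,\qquad \varepsilon_n\,\partial_iu_n\cdot\partial_ju_n\,dx\rightharpoonup\mu_{ij}.$$
Let $S$ be the support of $\nu$. It is a relatively closed subset of $\Omega$.

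**Theorem (Bethuel).** *There are constants $\eta,K>0$, depending only on $V$, such that the following hold.*

**(i)** *$\mathcal H^1(S)\le M/\eta$, and $S$ is rectifiable. In fact, countably many straight lines cover $\mathcal H^1$-almost all of $S$.*

**(ii)** *Along a further subsequence, on each connected component of $\Omega\setminus S$ the maps $u_n$ converge locally uniformly to a point of $\Sigma$.*

**(iii)** *For $\mathcal H^1$-almost every $x\in S$ there is $r>0$ such that $S\cap D_r(x)$ is a diameter of $D_r(x)$, and $\zeta\llcorner D_r(x)$ is a positive constant multiple of length measure on this diameter.*

**(iv)** *For each $x\in\Omega$, the ratio $\zeta(D_r(x))/r$ is nondecreasing on $(0,d(x)]$. Put*
$$\Theta(x)=\lim_{r\to0}\frac{\zeta(D_r(x))}{2r},\qquad \Theta_\nu(x)=\liminf_{r\to0}\frac{\nu(D_r(x))}{2r}.$$
*Then $\zeta=\Theta\,\mathcal H^1\llcorner S$ and $\nu=\Theta_\nu\,\mathcal H^1\llcorner S$. At every $x\in S$,*
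$$\eta\le\Theta_\nu(x)\le K\,\Theta(x),\qquad \Theta(x)\le \frac{M}{2d(x)}.$$

**(v)** *Let $\tau$ be a unit tangent to $S$. The varifold $(S,\Theta)$ is stationary:*
$$\int\tau\cdot\partial_\tau X\,d\zeta=0\qquad\text{for all }X\in C_c^\infty(\Omega;\mathbb R^2).$$
*The components of $\mu$ in the frame $(\tau,\tau^\perp)$ satisfy $\mu_{\perp\perp}-\mu_{\parallel\parallel}=2\zeta$ and $\mu_{\perp\parallel}=0$.*

Parts (i) and (ii) are the main theorem of [B], which is Theorem 1 in the arXiv version. Parts (iii)–(v) contain its companions, Theorems 2–5 there.

### 1.2. Earlier proofs

Minimizers were treated by Γ-convergence in [MM, Ba, FT]. Scalar critical points were treated by Hutchinson and Tonegawa [HT]. Their monotonicity formula rests on a maximum principle for the discrepancy, which is unavailable for systems.

Bethuel's proof [B] has two halves.

1. **Clearing-out.** Level-set estimates, the coarea formula and a selection of good circles give a decay estimate of the form
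$$\int_{D_{1/2}}e\le C\Big(\int_{D_1}e\Big)^{3/2}+C\varepsilon\int_{D_1}e.$$
Iterating it over dyadic scales shows that a solution with small energy stays near a well.

2. **Structure of the limit.** Rectifiability follows from a connectedness property of $S$ and the theorem that continua of finite length are rectifiable. Parts (iii)–(v) require a further analysis of tangent cones and of projected moments of the Hopf differential.

The shortest route I know in the literature is that of Dai, Fu, Wang and Wang [DFWW1], who also allow a forcing term. They keep Bethuel's decay estimate and iteration. For the second half they invoke the structure theorem for divergence-constrained measures (cf. [DR]) and Allard's rectifiability theorem [Al]. Once stationarity and the density bounds are known, (iii) can be deduced from the theorem of Allard and Almgren [AA]. The Neumann version [DFWW2] uses Bethuel's interior theorem as an input.

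### 1.3. What is new

The statement is Bethuel's, except that his constant $K$ also depends on $M$ and $d(x)$. The contribution here is the proof, which replaces both halves.

1. **A monotonicity formula at fixed $\varepsilon$.** For suitable constants $a,b,t,\kappa>0$ depending only on $V$, the function
$$r\longmapsto\min\Big\{\kappa,\ \frac1{r+b\varepsilon}\int_{D_r(x)}\frac{e}{(v+t)^a}\Big\}$$
is nondecreasing for $r\ge\varepsilon$ (Proposition 3). The proof integrates one pointwise inequality over a disc. Clearing-out follows at once, with no level sets, selection of radii or iteration.

2. **Straightness by slicing.** The Airy function $\psi$ of the limiting stress satisfies $\Delta\psi=2\zeta$ and is locally affine off $S$. On almost every horizontal or vertical line it is continuous and piecewise affine. Hence $\zeta$ is concentrated where two different affine pieces agree, that is, on countably many lines. This gives (i). It also forces $\psi$ to be convex, which leads to (iii)–(v).

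Several ideas are borrowed. The mechanism behind the first step is Bethuel's: a circle of small energy stays very close to a well, little energy is located there, and Pohozaev's identity transfers this gain to the disc. The comparison of $\nu$ with $\zeta$ is also his. The bound $|\nabla v|\le Ae$ below is a form of the Modica–Mortola inequality. The Airy function is classical in plane elasticity. For Allen–Cahn systems it was introduced by Smyrnelis [Sm], who showed that Modica's estimate makes it convex and deduced a monotonicity formula for the potential.

### 1.4. Standard facts used

We use the interior gradient estimate for Poisson's equation, the Poincaré inequality, Rellich's theorem, and the following textbook facts. The last two also hold for vertical lines.

**(F1)** [AFP, Theorem 2.56]. If a Radon measure $\nu$ satisfies $\limsup_{r\to0}\nu(D_r(x))/2r\ge\eta$ at every point of a Borel set $S$, then $\nu\ge\eta\,\mathcal H^1\llcorner S$.

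**(F2)** [Ma, Theorem 7.7]. If $\mathcal H^1(S)<\infty$, then almost every horizontal line meets $S$ in a finite set.

**(F3)** [AFP, §3.11]. Let $D$ be a disc, with horizontal chords $J_y=D\cap\{x_2=y\}$. If $\psi\in W^{1,1}(D)$, then for almost every $y$ we have $\psi|_{J_y}\in W^{1,1}(J_y)$, with derivative $(\partial_1\psi)|_{J_y}$. If $g\in BV(D)$, then $g|_{J_y}\in BV(J_y)$ for almost every $y$, and for every Borel set $Z\subset D$,
$$|\partial_1g|(Z)=\int\big|(g|_{J_y})'\big|(Z\cap J_y)\,dy.$$

Throughout, $c$ and $C$ denote positive constants depending only on $V$.

## 2. A monotonicity formula

The stress tensor of a solution is the symmetric matrix
$$T_{ij}=e\,\delta_{ij}-\varepsilon\,\partial_iu\cdot\partial_ju.$$
Direct computation using (1) gives
$$\operatorname{div}T=0,\qquad\operatorname{tr}T=2v/\varepsilon,\qquad|T_{ij}|\le e.\tag{2}$$
Applying the divergence theorem to the field $Tx$ on $D_r=D_r(0)$ gives Pohozaev's inequality:
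$$\frac2\varepsilon\int_{D_r}v=r\int_{\partial D_r}\big(e-\varepsilon|\partial_ru|^2\big)\le r\int_{\partial D_r}e.\tag{3}$$

**Lemma 1.** *If $u$ solves (1) in $D_\rho(x)$, then*
$$|u(x)|\le R+\frac{C\varepsilon}{\rho^2}\int_{D_\rho(x)}e.$$

*Proof.* Where $|u|>R$, (H3) gives $\Delta|u|\ge u\cdot\Delta u/|u|\ge0$. Hence $(|u|-R)_+$ is subharmonic. Integrating (H3) along rays gives $V(y)\ge\alpha R(|y|-R)_+$, so $(|u|-R)_+\le C\varepsilon e$. Now apply the mean value inequality. ∎

The same idea applies to a distributional solution $u\in H^1_{\rm loc}$ with $\nabla V(u)\in L^1_{\rm loc}$. Let $\Phi\not\equiv0$ be a smooth, radial, convex, Lipschitz function vanishing for $|y|\le R$. Mollifying $u$ shows that $\Delta\Phi(u)\ge\nabla\Phi(u)\cdot\Delta u\ge0$. Thus $u$ is locally bounded, and hence smooth.

**Lemma 2.** *There are $A\ge1$ and $\delta>0$, depending only on $V$, with the following property. If $u$ solves (1) and $|u|\le R+1$ in $D_\varepsilon(x)$, then at the point $x$,*
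$$v\le\varepsilon e\le A,\qquad|\nabla v|\le Ae,\qquad\varepsilon|\nabla v|^2\le Ave,\tag{4}$$
$$\varepsilon\Delta v\ge\frac eA-A\,\frac v\varepsilon\,\mathbf 1_{\{v>\delta\}}.\tag{5}$$

*Proof.* By scaling we may take $\varepsilon=1$. Both $u$ and $\Delta u$ are bounded by $C$ in $D_1(x)$. Hence $|\nabla u(x)|\le C$ and $e(x)\le C$.

By (H1), (H2), Taylor's formula and compactness, there is $\delta>0$ such that for $|y|\le R+1$:

- $|\nabla V(y)|^2\le CV(y)$;
- if $V(y)\le\delta$, then $|\nabla V(y)|^2\ge cV(y)$ and $\nabla^2V(y)\ge cI$.

The first property gives $|\nabla v|^2\le Cve\le Ce^2$, which proves (4). Next, by (1),
$$\Delta v=|\nabla V(u)|^2+\sum_{i=1}^2\nabla^2V(u)(\partial_iu,\partial_iu).$$
If $v\le\delta$, the second property gives $\Delta v\ge ce$. If $v>\delta$, then $e-\Delta v\le C\le Cv/\delta$. So (5) holds for $A$ large. ∎

**Proposition 3.** *There are $a,b,t,\kappa,C_0>0$, depending only on $V$, with the following property. Let $\rho\ge\varepsilon$, and let $u$ solve (1) with $|u|\le R+1$ in $D_{\rho+\varepsilon}(x)$. Then*
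$$r\longmapsto\min\Big\{\kappa,\ \frac1{r+b\varepsilon}\int_{D_r(x)}\frac e{(v+t)^a}\Big\}$$
*is nondecreasing on $[\varepsilon,\rho]$. Moreover,*
$$v(x)^3\le\frac{C_0}\rho\int_{D_\rho(x)}e.\tag{6}$$

*Proof.* By translation and scaling, take $x=0$ and $\varepsilon=1$. Set
$$b=2A^2,\qquad a=1/b,\qquad B=A^2\delta^{-a}.$$
Define $t$ by $(3At)^{-a}=B$, and put $\kappa=Bt$. Write
$$w=(v+t)^{-a},\qquad G(r)=\int_{D_r}we,\qquad f(r)=\int_{\partial D_r}e.$$

*Step 1: an estimate on discs.* By (4), we have $a|\nabla v|^2/(v+t)\le aAe=e/(2A)$. Also $w\le\delta^{-a}$ where $v>\delta$. Therefore (5) gives
$$\operatorname{div}(w\nabla v)=w\Big(\Delta v-\frac{a|\nabla v|^2}{v+t}\Big)\ge\frac{we}{2A}-A\delta^{-a}v.$$
Equivalently,
$$we\le2A\operatorname{div}(w\nabla v)+2Bv.$$
Integrate this over $D_r$. Use $|\nabla v|\le Ae$ in the boundary term and (3) in the last term. This gives
$$G(r)\le b\,G'(r)+B\,r f(r).\tag{7}$$

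*Step 2: an estimate on circles.* Let $1\le r\le\rho$. On $\partial D_r$, the minimum of $v$ is at most $f(r)/(2\pi r)$. The oscillation of $v$ there is at most $\int_{\partial D_r}|\nabla v|\le Af(r)$. So $v\le2Af(r)$ on this circle, and
$$G'(r)=\int_{\partial D_r}we\ \ge\ \frac{f(r)}{(2Af(r)+t)^a}.$$
Since $a<1$, the right side is increasing in $f(r)$. By the choice of $t$, there are two cases.

- If $f(r)\ge t$, then $G'(r)\ge t(3At)^{-a}=\kappa$.
- If $f(r)\le t$, then $G'(r)\ge Bf(r)$, and (7) gives $G(r)\le(r+b)G'(r)$.

Put $Q(r)=G(r)/(r+b)$. In both cases $G'\ge\min\{\kappa,Q\}$. Hence
$$Q'=\frac{G'-Q}{r+b}\ge0\qquad\text{wherever }Q<\kappa.$$
So $\min\{\kappa,Q\}$ is nondecreasing on $[1,\rho]$.

*Step 3: proof of (6).* Let $m=v(0)$. By (4), $m\le A$ and $|\nabla v|\le A^2$ on $D_1$. Thus $e\ge v\ge m/2$ on the disc of radius $m/(2A^2)<1$. Since $w\ge(A+t)^{-a}$, we get $Q(1)\ge cm^3$. Also $\kappa\ge cm^3$, because $m\le A$. Finally $w\le t^{-a}$, so
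$$cm^3\le\min\{\kappa,Q(1)\}\le Q(\rho)\le\frac{t^{-a}}\rho\int_{D_\rho}e.\qquad∎$$

## 3. The length bound and uniform convergence

We return to the sequence $u_n$. By Lemma 1, on each compact subset of $\Omega$ we have $|u_n|\le R+1$ for all large $n$. So Lemma 2 and Proposition 3 apply on compact subsets for large $n$. Set
$$K=A^2,\qquad\eta=\frac{\delta^3}{2C_0}.$$

**Comparison of $\nu$ and $\zeta$.** Let $0\le\phi\in C_c^\infty(\Omega)$. Multiply (5) by $A\phi$ and integrate by parts:
$$\int\phi\,e_n\le K\int_{\{v_n>\delta\}}\phi\,\frac{v_n}{\varepsilon_n}+A\varepsilon_n\int v_n\Delta\phi.\tag{8}$$
The last term tends to zero, since $\int v_n\le\varepsilon_nM$. Hence
$$\zeta\le\nu\le K\zeta.\tag{9}$$
In particular, $S$ is also the support of $\zeta$.

**Lower density bound.** Let $x\in S$ and $0<2s<r\le d(x)$. In (8), take $\phi$ supported in $D_s(x)$ with $\phi(x)>0$. The left side has a positive limit. So for large $n$ there is a point $x_n\in D_s(x)$ with $v_n(x_n)>\delta$.

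Apply (6) on $D_{r-2s}(x_n)$. This disc lies in the compact set $\overline{D_{r-s}(x)}$, so
$$\nu(D_r(x))\ge\limsup_{n\to\infty}\int_{\overline{D_{r-s}(x)}}e_n\ge2\eta(r-2s).$$
Letting $s\to0$ gives
$$\nu(D_r(x))\ge2\eta r\qquad\text{for }x\in S,\ 0<r\le d(x).\tag{10}$$
By (F1) and (9),
$$\eta\,\mathcal H^1\llcorner S\le\nu\le K\zeta.\tag{11}$$
In particular, $\mathcal H^1(S)\le M/\eta$.

**Proof of (ii).** Let $F\subset\Omega\setminus S$ be compact. Choose $\rho>0$ so that the closed $\rho$-neighbourhood $F_\rho$ of $F$ lies in $\Omega\setminus S$. By (6), for large $n$,
$$\sup_Fv_n^3\le\frac{C_0}\rho\int_{F_\rho}e_n\longrightarrow0.$$
Since $|u_n|\le R+1$ on $F$, it follows that $\operatorname{dist}(u_n,\Sigma)\to0$ uniformly on $F$.

Choose one point in each of the countably many components of $\Omega\setminus S$. Pass to a diagonal subsequence along which $u_n$ converges at each chosen point. Each limit is a well. Any compact subset of a component lies in a connected compact subset of that component containing the chosen point. Since $\Sigma$ is finite and $u_n$ is continuous, $u_n$ converges uniformly on that set to the same well. ∎

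## 4. The structure of the interface

From now on, $T=\nu I-\mu$ denotes the limit of the stress tensors $T^n$ of $u_n$. By (2) and (9), it is a symmetric matrix of finite measures with
$$\operatorname{div}T=0,\qquad\operatorname{tr}T=2\zeta,\qquad|T_{ij}|\le K\zeta.\tag{12}$$
Fix an open disc $D$ with $\overline D\subset\Omega$. Countably many such discs cover $\Omega$.

### 4.1. The Airy function

Since $\operatorname{div}T^n=0$, the rows of
$$\begin{pmatrix}T^n_{22}&-T^n_{12}\\-T^n_{12}&T^n_{11}\end{pmatrix}$$
are curl-free. So on $D$ this matrix is the Jacobian of a vector field. Because the matrix is symmetric, that field is a gradient $\nabla\psi_n$.

The Hessians $\nabla^2\psi_n$ are bounded in $L^1(D)$. After subtracting affine functions, the $\psi_n$ are bounded in $W^{2,1}(D)$ by the Poincaré inequality. A subsequence converges in $W^{1,1}(D)$ to a function $\psi$ with $\nabla\psi\in BV(D;\mathbb R^2)$ and
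$$\nabla^2\psi=\begin{pmatrix}T_{22}&-T_{12}\\-T_{12}&T_{11}\end{pmatrix},\qquad\Delta\psi=2\zeta.\tag{13}$$

Let $U_1,U_2,\dots$ be the components of $D\setminus S$. Since $T$ vanishes off $S$, the function $\psi$ agrees on each $U_i$ with an affine function $\ell_i$.

### 4.2. Rectifiability: proof of (i)

Define the Borel set
$$\Gamma=\bigcup_{i,j\,:\ \ell_i\not\equiv\ell_j}D\cap\overline{U_i}\cap\overline{U_j}\cap\{\ell_i=\ell_j\}.$$
It is contained in a countable union of straight lines. We claim that
$$\zeta(D\setminus\Gamma)=0.\tag{14}$$

By (F2) and (F3), for almost every horizontal chord $J$ of $D$, the set $J\cap S$ is finite and $\psi|_J$ has an absolutely continuous representative with derivative $(\partial_1\psi)|_J$. This representative is continuous and piecewise affine, with finitely many pieces.

Suppose its slope jumps at $p\in J$. The two intervals of $J\setminus S$ adjacent to $p$ lie in components $U_i$ and $U_j$. The slopes differ, so $\ell_i\not\equiv\ell_j$. Continuity gives $\ell_i(p)=\ell_j(p)$. Thus $p\in\Gamma$.

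The measure $(\psi|_J)''$ is therefore concentrated on $\Gamma\cap J$. By (F3) with $g=\partial_1\psi$, we obtain $|\partial_{11}\psi|(D\setminus\Gamma)=0$. Vertical chords give $|\partial_{22}\psi|(D\setminus\Gamma)=0$ in the same way. Since $2\zeta=\Delta\psi$, this proves (14).

By (11) and (14), $\mathcal H^1((S\cap D)\setminus\Gamma)=0$. Together with the length bound of Section 3, this proves (i). ∎

Bethuel's main theorem, parts (i) and (ii), is now proved. The remaining parts come from the convexity of $\psi$.

### 4.3. The Airy function is convex

Let $L$ be any line, with unit tangent $\tau$. Let $s$ be the signed distance to $L$, so that $\nabla s=\tau^\perp$. For $Y\in C_c^\infty(\Omega;\mathbb R^2)$ and $h>0$, test $\operatorname{div}T=0$ with
$$X=h\arctan(s/h)\,Y.$$
As $h\to0$, the derivatives $\partial_jX_i$ stay uniformly bounded and converge at every point to $\mathbf 1_L\,Y_i\,\tau_j^\perp$. Since $Y$ is arbitrary, dominated convergence gives $(T\llcorner L)\,\tau^\perp=0$. As $T$ is symmetric with trace $2\zeta$, this means
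$$T\llcorner L=2\,(\tau\otimes\tau)\,\zeta\llcorner L.\tag{15}$$
Applying (15) to two different lines through one point shows that $\zeta$ has no atoms.

By (12) and (14), $T\llcorner D$ is concentrated on countably many lines. So (15) shows that $T$ is positive semidefinite in $D$. By (13), so is $\nabla^2\psi$. Hence $\psi$ has a continuous convex representative, which we use from now on.

### 4.4. Segments: proof of (iii)

A convex function lies above its tangent planes, so $\psi\ge\ell_i$ on $D$ for every $i$. Therefore
$$P_i=\{x\in D:\psi(x)=\ell_i(x)\}=\{x\in D:\psi(x)\le\ell_i(x)\}$$
is convex, relatively closed, and contains $U_i$.

For $\ell_i\not\equiv\ell_j$, the set $P_i\cap P_j$ is a convex subset of $\{\ell_i=\ell_j\}$. So it is empty, a point, or a segment. These countably many sets cover $\Gamma$, and $\zeta$ has no atoms. By (14), $\zeta$-almost every $x\in D$ is therefore an interior point of some nondegenerate segment $[y,z]\subset P_i\cap P_j$ with $\ell_i\not\equiv\ell_j$.

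Fix such an $x$, and let $L=\{\ell_i=\ell_j\}$. Choose $p_i\in U_i\setminus L$ and $p_j\in U_j\setminus L$. Then
$$\ell_i(p_i)=\psi(p_i)>\ell_j(p_i),\qquad\ell_j(p_j)=\psi(p_j)>\ell_i(p_j),$$
so $p_i$ and $p_j$ lie on opposite sides of $L$. The triangle $yzp_i$ lies in $P_i$, and the triangle $yzp_j$ lies in $P_j$. Together they cover a disc $D_r(x)$. In this disc,
$$\psi=\max\{\ell_i,\ell_j\},\qquad\text{so}\qquad\zeta=\tfrac12\Delta\psi=\tfrac12|\nabla\ell_i-\nabla\ell_j|\ \mathcal H^1\llcorner L.$$
Since $S$ is the support of $\zeta$, we have $S\cap D_r(x)=L\cap D_r(x)$.

Thus the points of $S$ at which (iii) fails form a $\zeta$-null set. By (11), this set is also null for $\nu$ and for $\mathcal H^1$. ∎

### 4.5. Densities: proof of (iv)

If $\varphi$ is smooth and convex, then
$$\frac1r\int_{D_r(x)}\Delta\varphi=\int_0^{2\pi}\frac{\partial}{\partial r}\,\varphi\big(x+r(\cos\theta,\sin\theta)\big)\,d\theta$$
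is nondecreasing in $r$. Apply this to mollifications of $\psi$, taking for $D$ any disc centred at $x$ with radius less than $d(x)$. In the limit, $\zeta(D_r(x))/r$ is nondecreasing on the set of $r<d(x)$ with $\zeta(\partial D_r(x))=0$. This excludes only countably many radii, so left continuity gives monotonicity on all of $(0,d(x)]$.

Hence $\Theta(x)$ exists and is at most $M/(2d(x))$. The inequalities $\eta\le\Theta_\nu\le K\Theta$ on $S$ follow from (10) and (9).

By §4.4, the three measures $\zeta$, $\nu$ and $\mathcal H^1\llcorner S$ are concentrated on countably many of the open segments described in (iii). On each such segment, $\zeta=\Theta\,\mathcal H^1$ with $\Theta$ constant. Also $\nu=\Theta_\nu\,\mathcal H^1$ there, by (9) and Lebesgue's differentiation theorem. ∎

### 4.6. Stationarity: proof of (v)

Applying (15) on these segments gives
$$T=2(\tau\otimes\tau)\,\zeta\qquad\text{in }\Omega,$$
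where $\tau$ is now the tangent to $S$. So the equation $\operatorname{div}T=0$ is exactly the stationarity condition. Finally, $\mu=\nu I-T$ gives
$$\mu_{\perp\perp}=\nu,\qquad\mu_{\perp\parallel}=0,\qquad\mu_{\parallel\parallel}=\nu-2\zeta.$$
This proves (v) and completes the proof of the theorem. ∎
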